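\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Criterion}{Criterion}

\begin{document}

\begin{center}
{\large\bf Number of solutions to $\pm a^x\pm b^y\pm c^z=0$}

\bigskip

Keywords: purely exponential Diophantine equation, number of solutions

2020 Subject Class: 11D61
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For given integers $a,b,c>1$, the equation $a^x+b^y=c^z$ is known to have at most two solutions in positive integers, apart from listed exceptions. We show that the same bound holds for the three equations $a^x+b^y=c^z$, $b^y+c^z=a^x$, $c^z+a^x=b^y$ taken together. When $a,b,c$ are not pairwise coprime the result is complete, and the exponents may be any nonzero rational numbers. The exceptions are the triples of powers of 2 and one explicit family, all of whose solutions we list. When $a,b,c$ are pairwise coprime we prove the bound for $\max\{a,b,c\}>10^{40}$, with the sole exception $\{a,b,c\}=\{2,2^k-1,2^k+1\}$. The finitely many remaining coprime triples are not classified.
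\end{abstract}

\section{Introduction}

Let $a$, $b$, $c$ be integers greater than one. Let $N(a,b,c)$ count the solutions in positive integers of
\begin{equation}\label{plus}
a^x+b^y=c^z,
\end{equation}
where solutions with the same two summands are identified. The subject of this paper is the equation
\begin{equation}\label{main}
\pm a^x\pm b^y\pm c^z=0
\end{equation}
with independent signs, which says that one of the three terms is the sum of the other two. We begin with what is known about \eqref{plus}.

\smallskip
(1) (Scott and Styer \cite{ScSt16}) $N(a,b,c)\le2$ if $\gcd(a,b)=1$ and $c$ is odd.

(2) (Hu and Le \cite{HL2}) $N(a,b,c)\le2$ if $\gcd(a,b)=1$ and $\max\{a,b,c\}\ge10^{62}$.

(3) (Miyazaki and Pink \cite{MP}) $N(a,b,c)\le2$ if $\gcd(a,b)=1$, except that $N(3,5,2)=N(5,3,2)=3$.

(4) (Scott and Styer \cite{ScSt24}) $N(a,b,c)\le2$ if $\gcd(a,b)>1$ and $a,b,c$ are not all powers of 2.
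\smallskip

More recent papers, such as \cite{LM} and \cite{MSS}, study when a coprime triple has $N(a,b,c)\le1$. Arbitrary signs have been treated when one exponent is fixed. Bennett \cite{Be} proved that $a^x-b^y=c$ has at most two solutions. Scott and Styer extended this bound, with listed exceptions, to $\pm a^x\pm b^y=c$ in \cite{ScSt06}, and considered negative exponents in \cite{ScSt15}. With all three exponents variable, the best bound for \eqref{main} that we know of is six, obtained by applying (3) or (4) three times. We will replace six by two.

Solutions to \eqref{main} are counted by the following rule, which for \eqref{plus} is the rule used in \cite{ScSt24}.

\begin{Criterion}
Two solutions are counted once if they give the same three numbers $a^x$, $b^y$, $c^z$, up to order.
\end{Criterion}

Let $T(a,b,c)$ be the number of solutions to \eqref{main} in positive integers, and let $T^*(a,b,c)$ be the number in nonzero rational numbers. Thus $N\le T\le T^*$. If no two of the bases are multiplicatively dependent, then
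$$T(a,b,c)=N(a,b,c)+N(b,c,a)+N(c,a,b).$$

There is one evident way to obtain three solutions. For real $X,Y>1$, write $X\sim Y$ if $X=Y^r$ for some positive rational $r$. We call $(a,b,c)$ {\it exceptional} if, after permuting the bases, there are $B\sim b$ and $C\sim c$ with $B<C$ such that
\begin{equation}\label{exc}
C-B\sim a,\qquad C+B\sim a.
\end{equation}
Equivalently, $b\sim(a^m-a^n)/2$ and $c\sim(a^m+a^n)/2$ for some rationals $m>n>0$. In this case \eqref{main} has the solutions
\begin{equation}\label{three}
(C-B,\,B,\,C),\qquad (C+B,\,B,\,C),\qquad (C^2-B^2,\,B^2,\,C^2),
\end{equation}
where we list the terms $(a^x,b^y,c^z)$. For example, $(5,10,15)$ gives $5+10=15$, $10+15=5^2$, and $5^3+10^2=15^2$. If $C=2B$, then $B\sim a\sim3$, and there is a fourth solution
\begin{equation}\label{four}
(9B^3,\,B^3,\,C^3).
\end{equation}
Our main results show that this is essentially the only source of a third solution.

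\begin{Theorem}\label{T1}
Let $a,b,c$ be integers greater than one which are not pairwise coprime and not all powers of $2$. If $(a,b,c)$ is not exceptional, then $T^*(a,b,c)\le2$. If it is exceptional, then the solutions to \eqref{main} in nonzero rational numbers are exactly the three in \eqref{three}, together with \eqref{four} when $C=2B$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $a,b,c$ be pairwise coprime integers greater than one with $\max\{a,b,c\}>10^{40}$. Then $T(a,b,c)\le2$, unless $\{a,b,c\}=\{2,2^k-1,2^k+1\}$ for some integer $k$, in which case $T(a,b,c)=3$.
\end{Theorem}

Theorem \ref{T1} contains (4), and Theorem \ref{T2} contains (2). The bound two is attained infinitely often in both theorems (see Comment 4.1). Some lower bound on $\max\{a,b,c\}$ is needed in Theorem \ref{T2}. Section 5 describes what is left open below $10^{40}$.

The proof of Theorem \ref{T1} builds on ideas of \cite{ScSt24}: solutions are sorted by their valuations at a common prime, and two solutions of the same kind lead to numbers $R^n\pm S^n$. The main new step, Proposition \ref{pair}, shows that two such solutions always come from a single solution with rational exponents and $R-S\le2$. The proof of Theorem \ref{T2} uses the exponent bound of Hu and Le, together with signed forms of the two gap principles in \cite{HL1} and \cite{HL2}.

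\section{Lemmas}

We write a solution to \eqref{main} as $P=(A,B,C)=(a^x,b^y,c^z)$, adding subscripts or primes as needed. It is {\it positive} if $x,y,z>0$. Solutions are {\it distinct} if they differ as ordered triples. Two positive solutions are {\it $a$-parallel} if $y/z=y'/z'$. We define $b$-parallel and $c$-parallel by symmetry, and {\it parallel} means any of the three.

A {\it radical} is a positive real number $X$ such that $X^n$ is rational for some integer $n\ge1$. We put $\nu_p(X)=\nu_p(X^n)/n$, and say that the prime $p$ divides $X$ if $\nu_p(X)>0$.

\begin{Lemma}\label{val}
Every solution has the form $\lambda(u,v,w)$, where $\lambda$ is a radical and $u,v,w$ are pairwise coprime positive integers. In particular, for each prime $p$ the numbers $\nu_p(A),\nu_p(B),\nu_p(C)$ differ by integers, and the least of them occurs at least twice. If $t>0$ and $(A^t,B^t,C^t)$ is also a solution, then $t=1$.
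\end{Lemma}

\begin{proof}
Say $A+B=C$. A complex embedding of $\mathbb Q(A/C)$ preserves the absolute values of the radicals $A/C$ and $B/C$, and their images have sum 1. By the case of equality in the triangle inequality, it fixes both numbers. So they are rational, which gives the first two statements. The last holds because $(A/C)^t+(B/C)^t$ is strictly decreasing in $t$.
\end{proof}

The next lemma is the standard rule for lifting exponents.

\begin{Lemma}\label{lte}
Let $q$ be a prime and $u\ne1$ a rational number, and suppose $e=\nu_q(u-1)$ satisfies $q^e>2$. Then for every nonzero integer $n$ we have $\nu_q(u^n-1)=e+\nu_q(n)$ and $\nu_q(u^n+1)=\nu_q(2)<e$.
\end{Lemma}

We use two classical theorems. Zsigmondy \cite{Z} proved that if $R>S$ are coprime positive integers, $m\ge3$, and $(R,S,m)\ne(2,1,6)$, then $R/S$ has order exactly $m$ modulo some prime. Mih\u ailescu \cite{Mi} proved that 8 and 9 are the only consecutive perfect powers greater than one.

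\begin{Lemma}\label{zs}
Let $R>S$ be coprime positive integers. Let $F=R^n\pm S^n$ and $F'=R^{n'}\pm S^{n'}$, with independent signs and coprime positive integers $n,n'$. If every prime factor of $F$ divides $F'$, then the pair $(n,\pm)$ defining $F$ is $(1,-)$, $(1,+)$ or $(2,-)$, or else it is $(3,+)$ and $(R,S)=(2,1)$.
\end{Lemma}

\begin{proof}
Modulo a prime factor of $F$, the order of $R/S$ divides both $2n$ and $2n'$, so it is at most 2. Apply Zsigmondy's theorem with $m=n$ for the minus sign and $m=2n$ for the plus sign. The case $F=2^6-1$ is excluded by the prime 7.
\end{proof}

\begin{Lemma}\label{mers}
Let $S=2^k-1$ and $R=2^k+1$ with $k\ge2$. Let $y>z>0$ be rational numbers for which $S^y$ and $R^z$ are integers. Then $R^z\pm1\ne2^wS^y$ for every integer $w\ge1$.
\end{Lemma}

\begin{proof}
Suppose equality holds. The number $S$ is not a perfect power. Also $R=r^t$ with $r$ not a perfect power, where $t=2$ if $k=3$ and $t=1$ otherwise. So $y$ and $j=tz$ are integers, and $S^{y-z}\ge S^{1/t}\ge\sqrt7$.

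We claim that $z\le k$. This is clear if $j\le2$. If $j\ge3$, then $r^j\pm1$ has an odd prime factor $q$ modulo which $r$ has order $j$ or $2j$. Then $q\mid S$, so $r^{tk}=R^k\equiv2^k\equiv1\pmod q$. Hence $j\mid tk$, proving the claim. Now we have the contradiction
$$5<2S^{y-z}\le(R/S)^k+1<\exp(2k/S)+1\le\exp(4/3)+1<5.\qedhere$$
\end{proof}

In the last three lemmas, $a,b,c$ are pairwise coprime and all exponents are positive integers. Each lemma holds with the bases in any order.

\begin{Lemma}\label{pgap}
Let $P_1,P_2,P_3$ be solutions with $x_1\le e=\min\{x_2,x_3\}$, and suppose that $d=y_2z_3-y_3z_2$ is not zero.

{\rm(i)} If $A_1\not\equiv2\pmod4$, then $a^{e-x_1}\le|d|$.

{\rm(ii)} If $A_1\equiv2\pmod4$, so that $x_1=1$, then $(a/2)^{e-1}\le|d|$.

{\rm(iii)} If $a=2$, then $2^e\le(b+1)|d|$.
\end{Lemma}

\begin{proof}
Since $b^{y_i}\equiv\pm c^{z_i}\pmod{a^e}$ for $i=2,3$, both $b^d$ and $c^d$ are congruent to $\pm1$ modulo $a^e$. Choose $u=\pm B_1/C_1$ so that $u-1=\pm A_1/C_1$. Then $u^d\equiv\pm1\pmod{a^e}$. For each prime $q$ with $q^{\nu_q(A_1)}>2$, Lemma \ref{lte} gives $\nu_q(d)\ge(e-x_1)\nu_q(a)$. This proves (i) and (ii). For (iii), apply Lemma \ref{lte} with $q=2$ to whichever of $\pm b$ is congruent to 1 modulo 4.
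\end{proof}

\begin{Lemma}\label{rgap}
If the solutions $P$ and $P'$ are not $a$-parallel, then
$$z'\frac AC+z\frac{A'}{C'}>\frac13.$$
\end{Lemma}

\begin{proof}
Suppose not. Then $A/C\le1/3$ and $B/C=1\pm A/C$, so $|\log(B/C)|\le\frac32A/C$. The same holds for $P'$. We obtain the contradiction
$$\log2\le|yz'-y'z|\log b=|z'\log(B/C)-z\log(B'/C')|\le\tfrac12.\qedhere$$
\end{proof}

\begin{Lemma}[Hu and Le {\cite[Theorem 2.1]{HL1}}]\label{HL}
Every solution to \eqref{plus} satisfies $\max\{x,y,z\}<6500(\log\max\{a,b,c\})^3$.
\end{Lemma}

This bound is symmetric in the bases, so it applies to \eqref{main}.

\section{Preliminary Propositions}

Throughout this section $a,b,c$ are not all powers of 2. We first dispose of negative exponents.

\begin{Proposition}\label{neg}
If \eqref{main} has a solution in nonzero rational numbers which is not positive, then $T^*(a,b,c)\le2$.
\end{Proposition}

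\begin{proof}
If exactly one exponent is negative, Lemma \ref{val} fails at any prime dividing the corresponding base. Suppose $x>0$ and $y,z<0$. Then $\nu_p(A)\ge0\ge\max\{\nu_p(B),\nu_p(C)\}$ for all $p$, so Lemma \ref{val} gives $B=C$. Hence $A=2B$, and no odd prime divides $abc$, which is excluded. So in every solution the three exponents have the same sign.

Let $(1/A_0,1/B_0,1/C_0)=\lambda(u,v,w)$ be a solution with negative exponents, written as in Lemma \ref{val}. Write an arbitrary solution as $(A_0^{\epsilon x},B_0^{\epsilon y},C_0^{\epsilon z})$ with $x,y,z>0$ and $\epsilon=\pm1$.

Suppose first that two of $u,v,w$ exceed 1, say $u$ and $v$. Apply Lemma \ref{val} at a prime factor of $u$ and at a prime factor of $v$. We obtain constants $\mu_1,\mu_2\in[0,1)$ such that, in each of the triples
$$(\mu_1x,\,y,\,z),\qquad(x,\,\mu_2y,\,z),$$
the maximum (if $\epsilon=-1$) or the minimum (if $\epsilon=1$) occurs at least twice.

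Let $\epsilon=-1$. If $y>z$, then $\mu_1x=y$, so $x$ is a strict maximum of the second triple. Hence $y\le z$, and likewise $x\le z$. The two conditions now force $x=y=z$.

Let $\epsilon=1$. If $y\le z$, then $\mu_1x\ge y$, so $\mu_2y$ is a strict minimum of the second triple. Hence $y>z$ and $\mu_1x=z$. Likewise $\mu_2y=z$.

Thus $x:y:z$ is determined by $\epsilon$, and by Lemma \ref{val} each $\epsilon$ gives at most one solution.

Otherwise we may take $(u,v,w)=(1,1,2)$, so that $A_0=B_0=2C_0$. Some odd prime $q$ then divides $A_0$. Applying Lemma \ref{val} at $q$ and at 2 gives the same conditions for the triples $(x,y,z)$ and $(x,y,\mu z)$, for some $\mu\in[0,1)$. These force $x=y$. So the first two terms of the solution are equal and the third is their sum. Valuations at $q$ give $z=x$, and there is just one solution.
\end{proof}

In the next three propositions we assume that $a,b,c$ have a common prime factor, and that \eqref{main} has two distinct positive solutions, with rational exponents, which are $a$-parallel.

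\begin{Proposition}\label{pair}
After interchanging $b$ and $c$ if necessary, the two solutions are $a$-parallel to a solution
$$P_0=(\delta D,\,DS,\,DR),\qquad\delta=R-S\in\{1,2\},$$
where $R,S$ are coprime positive integers and $D>1$ is a radical with $\nu_p(D)\ge0$ for all $p$.
\end{Proposition}

\begin{proof}
Let the solutions be $P_1,P_2$, and write $y_1:y_2=z_1:z_2=n_1:n_2$ with coprime positive integers $n_1,n_2$. Put $B_0=B_i^{1/n_i}$ and $C_0=C_i^{1/n_i}$; these do not depend on $i$. By Lemma \ref{val}, $(C_0/B_0)^{n_i}$ is rational for $i=1,2$, so $C_0/B_0$ is rational. Taking $C_0\ge B_0$, write $C_0=DR$ and $B_0=DS$ with $R\ge S$ coprime. Then $\nu_p(D)=\min\{\nu_p(B_0),\nu_p(C_0)\}$, so $D$ has the stated properties, and
$$A_i=D^{n_i}F_i,\qquad F_i=R^{n_i}\pm S^{n_i}.$$
If $R=S=1$, then $A_i=2D^{n_i}$ and $n_1\ne n_2$. Taking quotients gives $D\sim a$ and then $2\sim a$, so all the bases are powers of 2. Hence $R>S$. We must show that $R-S\le2$ and $D(R-S)\sim a$.

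Write $A_2^{1/n_2}=A_1^{\theta/n_1}$ with $\theta$ a positive rational. By the last part of Lemma \ref{val}, $\theta\ne1$, and we number the solutions so that $\theta>1$. Then
\begin{equation}\label{theta}
F_2^{1/n_2}=F_1^{\theta/n_1}D^{\theta-1},
\end{equation}
so that
\begin{equation}\label{ineq}
\nu_q(F_2)>\frac{n_2}{n_1}\,\nu_q(F_1)\quad\text{for every prime }q\mid F_1.
\end{equation}
Lemma \ref{zs} leaves three cases.

{\it Case 1: $n_1=1$.} If $F_1>2$, choose a prime $q$ such that $e=\nu_q(F_1)$ satisfies $q^e>2$. Lemma \ref{lte} with $u=\pm R/S$ gives $\nu_q(F_2)\le e+\nu_q(n_2)\le en_2$, contradicting \eqref{ineq}. So $F_1\le2$. Hence $F_1=R-S$, and we take $P_0=P_1$.

{\it Case 2: $n_1>1$ and $(R,S)=(2,1)$.} Here $(n_1,F_1)=(2,3)$ or $(3,9)$. By Lemma \ref{lte} and \eqref{ineq},
$$1+\nu_3(n_2)\ge\nu_3(F_2)>n_2/2.$$
So $n_2\in\{1,3\}$ and $F_2\in\{3,9\}$. Now \eqref{theta} gives $D\sim3$, whence $a\sim3\sim D$, as required.

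{\it Case 3: $n_1=2$, $F_1=R^2-S^2$, and $(R,S)\ne(2,1)$.} Here $n_2$ is odd. Since $F_2$ divides $R^{2n_2}-S^{2n_2}$, Lemma \ref{lte} with $u=R^2/S^2$ and \eqref{ineq} give
$$\nu_q(n_2)>(n_2/2-1)\,\nu_q(F_1)\quad\text{for every prime }q\mid F_1.$$
If $n_2\ge3$, this forces $n_2=3$ and $F_1=3$, so that $(R,S)=(2,1)$. Hence $n_2=1$. Then $A_2$ and $A_1/A_2$ are $D(R+S)$ and $D(R-S)$ in some order. So both $(D(R\pm S),DS,DR)$ are solutions, and Case 1 applied to this pair gives $R-S\le2$.
\end{proof}

Let $\mathcal P$ be the set of positive solutions which are $a$-parallel to $P_0$. Since $R-S\le2$, the fraction $R/S$ is not a perfect power. So, by Lemma \ref{val}, each member of $\mathcal P$ has the form
$$P(n,\pm)=(D^nF,\,(DS)^n,\,(DR)^n),\qquad F=R^n\pm S^n,$$
with $n$ a positive integer. Note that $P_0=P(1,-)$, and that $\mathcal P$ has at least one other member.

\begin{Proposition}\label{class}
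{\rm(i)} For each member of $\mathcal P$ other than $P_0$ we have $F/\delta^n\sim a$, and $F$ has the same prime factors as $a$. In particular, no prime factor of $a$ or of $D$ divides $RS$.

{\rm(ii)} If $S=1$, then $a\sim b$. If also $\delta=2$, then $D\sim2$.

{\rm(iii)} If $\mathcal P$ has more than two members, then it consists exactly of $P(1,-)$, $P(1,+)$, $P(2,-)$, together with $P(3,+)$ when $(R,S)=(2,1)$.
\end{Proposition}

\begin{proof}
(i) The number $F/\delta^n=D^nF/(\delta D)^n$ exceeds 1 and is a quotient of rational powers of $a$. The rest follows from $\delta D\sim a$ and $\gcd(F,RS)=1$.

(ii) If $\delta=1$, then $a\sim D\sim b$. If $\delta=2$, then (i) gives a number $F=3^n\pm1$ with $\nu_2(F)>n$. By Lemma \ref{lte}, $\nu_2(F)\le2+\nu_2(n)$, so $F$ is 4 or 8. Thus $a\sim2\sim D\sim b$.

(iii) Take any two members other than $P_0$, with data $(n,F)$ and $(n',F')$, and let $j=\gcd(n,n')$. By (i), we can apply Lemma \ref{zs} for the pair $R^j,S^j$ to both $F$ and $F'$.

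Suppose $j>1$. Then the two members are among $P(j,-)$, $P(j,+)$, $P(2j,-)$. The first term of the last is the product of the first terms of the other two, so all three are solutions. By (i), $R^j-S^j$ and $R^j+S^j$ have the same prime factors. Their greatest common divisor is at most 2, so $R^j-S^j=2$, which is impossible.

So $j=1$, and both members are in the stated list. If $(R,S)\ne(2,1)$, this completes the proof. If $(R,S)=(2,1)$, then $D\sim a\sim3$ by (i), and all four listed triples are solutions.
\end{proof}

\begin{Proposition}\label{all}
Under Criterion 1, every positive solution is the same as a member of $\mathcal P$.
\end{Proposition}

\begin{proof}
Let $(A,B,C)=((\delta D)^x,(DS)^y,(DR)^z)$ be a positive solution with $y\ne z$, and let $m=\min\{y,z\}$. At each prime $p$ dividing $D$, Lemma \ref{val} and Proposition \ref{class}(i) give $x\nu_p(\delta D)=m\nu_p(D)$. So one of the following holds:

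\smallskip
(a) $\delta=1$ or $D$ has an odd prime factor, and $x=m$;

(b) $\delta=2$, $D\sim2$, and $A=D^m$.
\smallskip

\noindent In both cases $A=D^mA_0$ with $A_0\le\delta^m$. Dividing the solution by $D^m$ gives
$$(A_0,\ D^{y-m}S^y,\ D^{z-m}R^z).$$
At every prime the least of these three valuations is zero, so the three numbers are integers. As $D$ is prime to $RS$, the numbers $S^y$, $R^z$ and $D^{|y-z|}$ are integers too, and $D^{|y-z|}\ge2$.

If $z>y$, then $D^{z-y}R^z>2R^y>A_0+S^y$, which is impossible. So $y>z$, and, since $A_0<R^z$,
\begin{equation}\label{red}
D^{y-z}S^y=R^z\pm A_0.
\end{equation}

If $S=1$, then Proposition \ref{class}(ii) shows that $a\sim b$ and $A=D^z$. So $(B,A,C)$ belongs to $\mathcal P$, as required. We now assume $S>1$ and derive a contradiction.

In case (a) we have $x=z$, so our solution and $P_0$ are distinct and $b$-parallel. Apply Proposition \ref{pair} to them, with $b$ in the role of $a$. It shows that $R/\delta$, the ratio of the third and first terms of $P_0$, is an integral power of a reduced fraction $R'/S'$ with $1\le R'-S'\le2$. If $\delta=1$, then $S'=1$, and Proposition \ref{class}(ii) gives $b\sim a$. But the prime factors of $S$ divide $b$ and not $a$. If $\delta=2$, then $R$ is odd, so $(R',S')=(R,2)$. This gives $R=3$ and $S=1$, again a contradiction.

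In case (b) we have $a\sim2$. By Proposition \ref{class}(i), some $R^n\pm S^n$ other than $R-S$ is a power of 2. Lemma \ref{zs}, with $F'=R-S$, then shows that $R+S$ is a power of 2. So $R=2^k+1$ and $S=2^k-1$ with $k\ge2$. Now \eqref{red}, in which $A_0=1$, contradicts Lemma \ref{mers}.
\end{proof}

In the rest of this section $a,b,c$ are pairwise coprime and all exponents are positive integers.

\begin{Proposition}\label{cop}
Suppose two distinct solutions are $a$-parallel. Then, after interchanging $b$ and $c$ if necessary, there are positive integers $s,t$ such that $S=b^s$ and $R=c^t$ satisfy one of the following:

{\rm(i)} $a=2$, $S=2^k-1$, $R=2^k+1$ for some $k\ge2$;

{\rm(ii)} $R=S+1$, and the two solutions are $(R+S,S,R)$ and $(R+S,S^2,R^2)$.
\end{Proposition}

\begin{proof}
Write $(y_i,z_i)=n_i(s,t)$ with $\gcd(n_1,n_2)=1$, and take $R>S>1$. The numbers $A_i=R^{n_i}\pm S^{n_i}$ have the same prime factors. By Lemma \ref{zs} they are two of the three expressions $R-S$, $R+S$, $R^2-S^2$. Hence all three are powers of $a$ with nonnegative integer exponents. If $R-S=1$ we have (ii). Otherwise $a$ divides $\gcd(R-S,R+S)$, which divides 2, and we have (i).
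\end{proof}

From now on put
$$M=\max\{a,b,c\},\qquad L=6500(\log M)^3,\qquad\Lambda=L^2.$$
By Lemma \ref{HL}, all exponents are less than $L$, and $|d|<\Lambda$ in Lemma \ref{pgap}. At $M=10^{40}$ we have $5\cdot10^9<L<5.08\cdot10^9$, and $M/L^4$ increases with $M$ from there on. So
\begin{equation}\label{big}
M>10^{40}\quad\text{implies}\quad L>5\cdot10^9\ \text{ and }\ M>14\Lambda^2.
\end{equation}

\begin{Proposition}\label{nopar}
Suppose $M>10^{40}$ and \eqref{main} has three distinct solutions, two of which are parallel. Then $\{a,b,c\}=\{2,2^k-1,2^k+1\}$ for some $k$.
\end{Proposition}

\begin{proof}
Suppose the triple is not of this form. Since $2^k\pm1$ is not a perfect power for $k>3$, case (i) of Proposition \ref{cop} cannot occur for any ordering of the bases. So we may take
$$P_1=(R+S,S,R),\qquad P_2=(R+S,S^2,R^2),\qquad R=S+1.$$
Here $a$ is odd and $M\le2S+1$, so $S>6\Lambda^2$. Let $P_3$ be the third solution.

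If $P_2$ and $P_3$ were $b$-parallel or $c$-parallel, then by Proposition \ref{cop}(ii) the number $2S+1$ and one of $R^2,S^2$ would be consecutive integers or consecutive squares. This is false, since $2S+1<(S-1)^2$. So parts (i) and (ii) of Lemma \ref{pgap} apply to the bases $b$ and $c$. They give
$$B_3\le\Lambda S,\qquad C_3\le\Lambda R.$$
(Part (ii) can arise only when the base is $S$ or $R$ itself, and then half the base exceeds $\Lambda$.)

By Mih\u ailescu's theorem, $b=S$ or $c=R$. Let $X\in\{R,S\}$ be equal to its base, and let $Y$ be the other of $R,S$. The term of $P_3$ with base $X$ is less than $X^2$, so it equals $X$. Let $Z\le\Lambda Y$ be the term of $P_3$ with the same base as $Y$. Then $A_3=|X\pm Z|$ and $X+Y$ are both powers of $a$. We have $Z\ne Y$, since $P_3\ne P_1$.

Suppose $Z=mY$ with $2\le m\le\Lambda$. Then $A_3=mY\pm X\ge Y-1$. The smaller of $A_3$ and $X+Y$ divides $A_3\mp(X+Y)=(m\mp1)Y$ and is prime to $Y$. So it is at most $\Lambda+1$, a contradiction.

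So $Z$ is a proper divisor of $Y$. Then $A_3=X\pm Z$ and $1<(X+Y)/A_3<5$. This quotient is a power of the odd number $a$, so it is 3, which gives $3Z=2X-Y$. Hence $Z\mid2X$, so $Z\le2$ and $Y-2\le2X-Y\le6$. This is again a contradiction.
\end{proof}

\section{Proofs of Theorems 1.1 and 1.2}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose $T^*(a,b,c)\ge3$. By Proposition \ref{neg}, all solutions are positive. Some prime $p$ divides two of the bases, and by Lemma \ref{val} it divides all three. Put
$$\tilde a=a^{1/\nu_p(a)},\qquad\tilde b=b^{1/\nu_p(b)},\qquad\tilde c=c^{1/\nu_p(c)}.$$
Each of these is at least $p$, and we may assume that $\tilde c$ is the largest.

Suppose some solution has $\nu_p(C)>\nu_p(A)=\nu_p(B)=m$. By Lemma \ref{val}, $\nu_p(C)\ge m+1$, so
$$C\ge\tilde c^{\,m+1}\ge2\tilde c^{\,m}\ge\tilde a^m+\tilde b^m=A+B\ge C.$$
Equality forces $\tilde a=\tilde b=\tilde c=2$, which is excluded. Hence every solution satisfies $\nu_p(C)=\nu_p(B)$ or $\nu_p(C)=\nu_p(A)$. Two distinct solutions satisfy the same one of these equations, and so are parallel.

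Rename the bases so that Proposition \ref{pair} applies. By Proposition \ref{all}, $\mathcal P$ has at least three members. By Proposition \ref{class}(iii), it contains $P(1,-)$ and $P(1,+)$. So \eqref{exc} holds with $B=DS$ and $C=DR$, and the triple is exceptional.

Now suppose that \eqref{exc} holds for some $B$ and $C$. The solutions \eqref{three} are $a$-parallel. Their largest terms satisfy $C<C+B<C^2$, so they are different under Criterion 1, and as above all solutions are positive and the bases have a common prime factor. Proposition \ref{class}(iii) lists the members of $\mathcal P$. The only two which agree in their second and third terms are $P(1,\pm)$, so $B=DS$ and $C=DR$. Thus $\mathcal P$ consists of \eqref{three}, together with \eqref{four} when $C=2B$; in that case $9B^3>C^2$, so \eqref{four} is a new solution. By Proposition \ref{all} there are no others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
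First consider the triple $\{2,S,R\}$ with $S=2^k-1$, $R=2^k+1$ and $k>3$. It has the three solutions \eqref{three}. The equation $2^x+S^y=R^z$ has at most two solutions, by result (1) of the Introduction. Scott \cite{Sc} proved that, for coprime $u,v>1$, the equation $u^y+v^z=2^x$ has at most one solution unless $\{u,v\}$ is $\{3,5\}$ or $\{3,13\}$. Finally, $2^x+R^z=S^y$ is impossible, because $R\equiv2\pmod S$ and $-1$ is not a power of 2 modulo $S$. So $T=3$.

Now suppose that some other triple with $M>10^{40}$ has three distinct solutions $P_1,P_2,P_3$. By Proposition \ref{nopar}, no two of them are parallel. So Lemmas \ref{pgap} and \ref{rgap} apply to them with the bases in any order. We may assume that $c=M$ and that $b$ is odd. We use \eqref{big} without further mention.

\smallskip
{\it Step 1: two solutions share a term.} Take $z_1\le z_2\le z_3$. Lemma \ref{pgap} for the base $c$ gives $(c/2)^{z_2-z_1}<\Lambda$, so $z_1=z_2$. Write $C=C_1=C_2$. If also $z_3=z_1$, number the solutions so that $B_3$ is the largest of the $B_i$.

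Since $P_1$ and $P_2$ are not parallel, $A_1\ne A_2$ and $B_1\ne B_2$. Let $A<A'$ be $A_1,A_2$ in increasing order, and define $B<B'$ in the same way. Eliminating $C$ gives $A'\pm A=B'\pm B$ for some independent signs. As $\gcd(a,b)=1$, it follows that
\begin{equation}\label{pil}
A\le B'/B+1,\qquad B\le A'/A+1.
\end{equation}
For $i\in\{1,2\}$ and $j\ne i$ we have $z_j/C_i<L/c$ and $z_i/C_j\le z_j/c^{z_j}\le1/c$. So Lemma \ref{rgap} gives
\begin{equation}\label{real}
LA_i+A_j>c/3,\qquad LB_i+B_j>c/3.
\end{equation}

\smallskip
{\it Step 2: bounds for the third solution.} We claim that
\begin{equation}\label{claim}
B'>\Lambda B\ \Rightarrow\ B_3\le\Lambda B,\qquad A'>\Lambda A\ \Rightarrow\ A_3\le\Lambda A.
\end{equation}
The first implication follows from Lemma \ref{pgap}(i), since $b$ is odd. So does the second, unless $A=a\equiv2\pmod4$. If it fails in that case, we may take $A_1=a$ and $e=\min\{x_2,x_3\}\ge2$. By \eqref{real},
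\begin{equation}\label{ae}
La+a^e>c/3.
\end{equation}

Suppose $a=2m$ with $m\ge3$. Lemma \ref{pgap}(ii) gives $m^{e-1}<\Lambda$. So $a<2\Lambda$ and $a^e\le4m^{2e-2}<4\Lambda^2$, contradicting \eqref{ae}.

Suppose $a=2$, so that $B_1=C\pm2$. Lemma \ref{pgap}(iii) gives $2^e<(b+1)\Lambda$, so $b>\Lambda$ by \eqref{ae}. By Lemma \ref{pgap}(i) for the base $b$, the two smallest of the $B_i$ are equal. As $B_1\ne B_2$, there are two possibilities.

If $B_1=B_3<B_2$, then $C_3\ne C$, because $P_1$ and $P_3$ are not parallel. Therefore
$$A_2\ge b(C-2)-C,\qquad A_3\ge cC-(C+2).$$
Both right sides exceed $bC/2$. So $2^e>bc/2>(b+1)\Lambda$, a contradiction.

If $B_2=B_3<B_1$, then $B_2\le B_1/b<2C/\Lambda$. Hence
$$z_3\frac{B_2}{C_2}+z_2\frac{B_3}{C_3}<\frac{4L}{\Lambda}<\frac13,$$
contradicting Lemma \ref{rgap}. This proves \eqref{claim}.

\smallskip
{\it Step 3: the case $B'\le\Lambda B$ or $A'\le\Lambda A$.} Suppose $B'\le\Lambda B$. By \eqref{pil}, $A\le\Lambda+1$. The solution containing $A$ shows that $B'\ge C-A$, so
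$$B\ge(c-\Lambda-1)/\Lambda>\Lambda+1.$$
By \eqref{pil} again, $A'>\Lambda A$, and \eqref{claim} gives $A_3\le\Lambda(\Lambda+1)$. Now \eqref{real} gives $(L+\Lambda)(\Lambda+1)>c/3$, which is false. Since \eqref{pil}, \eqref{real} and \eqref{claim} are symmetric in $a$ and $b$, the case $A'\le\Lambda A$ is excluded in the same way.

\smallskip
{\it Step 4: the case $B'>\Lambda B$ and $A'>\Lambda A$.} By \eqref{claim}, $B_3<B'$, so $z_3>z_1$ by our choice of numbering. Using \eqref{claim} again,
$$cC\le C_3\le A_3+B_3\le\Lambda(A+B).$$
So $A$ or $B$ is at least $cC/(2\Lambda)$. If it is $A$, then
$$x_2\frac C{A_1}+x_1\frac C{A_2}<\frac{4L\Lambda}c<\frac13.$$
This contradicts Lemma \ref{rgap}, since $P_1$ and $P_2$ are not $c$-parallel. If it is $B$, the same argument applies with $y_i$ and $B_i$. This completes the proof.
\end{proof}

{\bf Comment 4.1.} The bound two cannot be lowered in either theorem. For $n\ge2$, the coprime triple $(2n+1,n,n+1)$ has the two solutions of Proposition \ref{cop}(ii). With $g=n^2+(n+1)^2$, the triple $(g,gn,g(n+1))$ has the solutions $P(1,-)$ and $P(2,+)$, with $D=g$ and $S=n$. By Propositions \ref{class}(iii) and \ref{all}, this triple is not exceptional.

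\medskip
{\bf Comment 4.2.} Theorem \ref{T1} implies result (4) for exceptional triples as well. Two of the solutions \eqref{three} and \eqref{four} have largest term $\sim c$, and the others have largest term $\sim a$. By Proposition \ref{class}(i), $a\not\sim c$. So no one of the three equations contained in \eqref{main} has more than two solutions.

\medskip
{\bf Comment 4.3.} If $a,b,c$ are pairwise coprime, Lemma \ref{val} shows that the terms of every solution are integers. So $T^*=T$ when no base is a perfect power, and Theorem \ref{T2} then covers all nonzero rational exponents too.

\section{Cases with more than two solutions}

In counting rational solutions we lose nothing by assuming that no base is a perfect power. Under this assumption, Theorems \ref{T1} and \ref{T2} show that a triple with $T^*(a,b,c)>2$ is $(2,2,2)$, or is exceptional, or is one of the finitely many pairwise coprime triples with $\max\{a,b,c\}\le10^{40}$. The last class contains at least four triples whose solutions are not accounted for by \eqref{three}:

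\smallskip
$\{2,3,5\}$: \ $2+3=5$, \ $2^4+3^2=5^2$, \ $2^2+5=3^2$, \ $2+5^2=3^3$, \ $3+5=2^3$, \ $3^3+5=2^5$, \ $3+5^3=2^7$.

\smallskip
$\{2,3,7\}$: \ $2^2+3=7$, \ $2+7=3^2$, \ $3^2+7=2^4$, \ $2^5+7^2=3^4$.

\smallskip
$\{2,3,11\}$: \ $2+3^2=11$, \ $2^3+3=11$, \ $2^4+11=3^3$.

\smallskip
$\{2,3,13\}$: \ $2^2+3^2=13$, \ $3+13=2^4$, \ $3^5+13=2^8$.
\smallskip

It is natural to ask whether these are the only ones. We have not proved this, and we have made no computer search. By Lemma \ref{HL} the question is a finite computation. Below $10^{40}$, the general bound for coprime triples remains the one given by result (3): $T\le6$, except that $T(2,3,5)=7$.

\begin{thebibliography}{99}

\bibitem{Be}
M. A. Bennett, On some exponential equations of S. S. Pillai, {\it Canad. J. Math.} {\bf 53} (2001), 897--922.

\bibitem{HL1}
Y.-Z. Hu and M.-H. Le, An upper bound for the number of solutions of ternary purely exponential diophantine equations, {\it J. Number Theory} {\bf 183} (2018), 62--73.

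\bibitem{HL2}
Y.-Z. Hu and M.-H. Le, An upper bound for the number of solutions of ternary purely exponential diophantine equations II, {\it Publ. Math. Debrecen} {\bf 95} (2019), 335--354.

\bibitem{LM}
M.-H. Le and T. Miyazaki, General sharp bounds for the number of solutions to purely exponential equations with three terms, arXiv:2407.07407.

\bibitem{Mi}
P. Mih\u ailescu, Primary cyclotomic units and a proof of Catalan's conjecture, {\it J. Reine Angew. Math.} {\bf 572} (2004), 167--195.

\bibitem{MP}
T. Miyazaki and I. Pink, Number of solutions to a special type of unit equation in two variables, {\it Amer. J. Math.} {\bf 146} (2024), 295--369.

\bibitem{MSS}
T. Miyazaki, R. Scott and R. Styer, Handling some Diophantine equation via Euclidean algorithm and its application to purely exponential equations, arXiv:2604.18991.

\bibitem{Sc}
R. Scott, On the equations $p^x-b^y=c$ and $a^x+b^y=c^z$, {\it J. Number Theory} {\bf 44} (1993), 153--165.

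\bibitem{ScSt06}
R. Scott and R. Styer, On the generalized Pillai equation $\pm a^x\pm b^y=c$, {\it J. Number Theory} {\bf 118} (2006), 236--265.

\bibitem{ScSt15}
R. Scott and R. Styer, Bennett's Pillai theorem with fractional bases and negative exponents allowed, {\it J. Th\'eor. Nombres Bordeaux} {\bf 27} (2015), 289--307.

\bibitem{ScSt16}
R. Scott and R. Styer, Number of solutions to $a^x+b^y=c^z$, {\it Publ. Math. Debrecen} {\bf 88} (2016), 131--138.

\bibitem{ScSt24}
R. Scott and R. Styer, Number of solutions to $a^x+b^y=c^z$ with $\gcd(a,b)>1$, arXiv:2401.04197.

\bibitem{Z}
K. Zsigmondy, Zur Theorie der Potenzreste, {\it Monatsh. Math. Phys.} {\bf 3} (1892), 265--284.

\end{thebibliography}
\end{document}
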